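\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Mb}{\overline M}
\newcommand{\tors}{\mathrm{torsion}}

\begin{document}

\title[Real stable curves with real and conjugate points]{The integral cohomology ring of the moduli space of real stable curves of genus $0$ with real and conjugate marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Composing complex conjugation with an involution of the labels gives a real structure on the Deligne--Mumford space $\Mb_{0,n}$. If the involution has $k$ fixed points and $l$ orbits of size two, we denote the real locus by $M_{k,l}$. It is a closed manifold of dimension $k+2l-3$. Its points are the real stable curves of genus $0$ with $k$ real marked points and $l$ conjugate pairs of marked points.

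The rational cohomology ring of $M_{k,l}$ is known in the two extreme cases. For $l=0$, Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} identified it with an explicit quadratic algebra $\Lambda_k\otimes\mathbb Q$, whose Poincar\'e polynomial is
\[
P_k(t)=\prod_{0\le i<(k-3)/2}\bigl(1+(k-3-2i)^2t\bigr).
\]
Together with Rains's theorem \cite{Ra}, their work also gives the integral cohomology. For $k=0$, Chen, Georgieva and Zinger \cite{CGZ} found a presentation of the ring with $2$ inverted. They name two remaining problems: the case where both kinds of marked points occur, and the integral cohomology of $M_{0,l}$. We solve the first problem over $\ZZ$, and the second at the level of groups.

\subsection{The cohomology of $M_{k,l}$}
Let $k\ge1$. Definition \ref{def} gives generators and relations for an algebra $\Lambda_{k,l}$, with $\Lambda_{k,0}=\Lambda_k$. Our main result, Theorem \ref{main}, is that
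\[
H^*(M_{k,l},\ZZ)/\tors\cong\Lambda_{k,l}
\]
for all $l$. We also give a monomial basis, and show that the Poincar\'e polynomials $P_{k,l}(t)$ satisfy
\begin{equation}\label{series}
\sum_{l\ge0}P_{k,l}(t)\frac{u^l}{l!}=P_k(t)\,B(2u,t^2)^{(1+(k-1)t)/2}.
\end{equation}
Here $B$ is the generating function of the complex moduli spaces:
\[
B(u,t)=1+u+\sum_{m\ge2}b_m(t)\frac{u^m}{m!},\qquad b_m(t)=\sum_i\operatorname{rk}H^{2i}(\Mb_{0,m+1}(\CC))\,t^i .
\]
For $k=1,2$ we put $P_{k,0}=P_k=1$.

\subsection{The torsion}
For every $k\ge0$ the torsion of $H^*(M_{k,l},\ZZ)$ is killed by $2$ (Theorem \ref{torsion}), and Theorem \ref{rec} computes all the integral cohomology groups recursively. For $k\ge1$ we determine the whole integral cohomology ring, torsion included (Theorem \ref{integral}). For $k=0$ we do not determine the products of torsion classes.

\subsection{Relation to earlier work}
Ceyhan \cite{Ce} constructed a graph complex whose homology is $H_*(M_{k,l},\ZZ)$ for any $k$ and $l$; it does not give the product. Kharlamov and R\u asdeaconu \cite{KR} proved that for $k\ge1$ the real structure is Galois maximal and effective in the sense of Kalinin, which determines the cohomology ring with coefficients in $\FF_2$. The results of \cite{Ra} and \cite{LP} on wonderful models concern arrangements in which every subspace is real; for $\Mb_{0,n}$ this is the case $l=0$. That case is studied further in \cite{KW}, and \cite{Zi} is a survey of the subject.

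We use the case $l=0$ as an input, along with the presentation of the cohomology of the complex moduli space given in \cite{EHKR}. Adding marked points inductively is the method of Keel \cite{Ke} and of \cite{CGZ}, although we use the direct image of the constant sheaf where they use blowups. For $k=0$, the Betti number recursion implied by Theorem \ref{rec} is that of \cite{CGZ}. Formula \eqref{series} has the same shape as Manin's formula for Fulton--MacPherson spaces \cite{Ma}.

\subsection{Organization}
The results are stated in Section 2. In Section 3 we find a spanning set of $\Lambda_{k,l}$. Section 4 describes the effect on integral cohomology of adding a conjugate pair. Section 5 treats cohomology modulo $2$, and Section 6 completes the proofs. Cohomology has coefficients in $\ZZ$ unless others are shown.

\section{The cohomology ring}

Let $I$ be a finite set of labels with an involution $i\mapsto\bar i$ having $k$ fixed points (the \emph{real} labels) and $l$ other orbits. A subset $S\subset I$ is \emph{real} if $\bar S=S$, and \emph{free} if $S\cap\bar S=\emptyset$. When $k\ge1$ we single out a real label $\infty$ and write
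\[
N=I\setminus\{\infty\}=R\sqcup J,
\]
where $R$ consists of the other $k-1$ real labels and $J$ of the $2l$ non-real ones.

\subsection{The algebra $\Lambda_{k,l}$}

\begin{definition}\label{def}
For $k\ge1$, let $\Lambda_{k,l}$ be the skew-commutative $\ZZ$-algebra (in which odd elements have square zero) generated by
\begin{itemize}
\item $\nu_{pqr}$ of degree $1$, antisymmetric in the distinct indices $p,q,r\in R$;
\item $\eta_{pj}$ of degree $1$, for $p\in R$ and $j\in J$;
\item $x_S$ of degree $2$, for free $S\subset J$ with $|S|\ge3$.
\end{itemize}
Put $x_S=0$ if $|S|=2$ or if $S$ is not free. The defining relations are
\begin{gather}
\nu_{pqr}\nu_{pqs}=0,\qquad \sum_{a\in\ZZ/5}\nu_{p_ap_{a+1}p_{a+2}}\,\nu_{p_{a+2}p_{a+3}p_{a+4}}=0\label{r1}
\end{gather}
for distinct indices in $R$, together with
\begin{gather}
\eta_{p\bar j}=-\eta_{pj},\qquad x_{\bar S}=-x_S,\label{r2}\\
\eta_{pj}\,\eta_{qj}=0,\label{r3}\\
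x_S\,(\eta_{pi}-\eta_{pj})=0\qquad(i,j\in S),\label{r4}\\
(x_S-x_{S\cup T})(x_T-x_{S\cup T})=0\qquad(S\cap T\ne\emptyset),\label{r5}
\end{gather}
where $S,T$ run over free sets with at least two elements.
\end{definition}

The algebra $\Lambda_k:=\Lambda_{k,0}$ is the one studied in \cite{EHKR}; it is $\ZZ$ for $k\le3$.

\begin{theorem}\label{hilb}
The algebra $\Lambda_{k,l}$ is a free $\ZZ$-module, with basis the monomials of Proposition \ref{span}. Its Poincar\'e polynomial $P_{k,l}(t)$ is given by \eqref{series}.
\end{theorem}

\begin{example}
Put $a=1+(k-1)t$. For $l=1,2,3,4$ the quotient $P_{k,l}/P_k$ is
\[
a,\qquad a^2,\qquad a^3+4t^2a,\qquad a^4+16t^2a^2+8(t^2+t^4)a .
\]
The rank of $\Lambda_{k,l}$ in degree $1$ is $\binom{k-1}3+(k-1)l$.
\end{example}

\subsection{The moduli spaces}
Assume $|I|\ge3$. Let $\Mb_I$ be the complex manifold of stable curves of genus $0$ with points labeled by $I$. It has the antiholomorphic involution $c:(C,(z_i))\mapsto(\overline C,(z_{\bar i}))$, whose fixed locus is $M_I=M_{k,l}$. A curve in $M_I$ carries a unique conjugation sending $z_i$ to $z_{\bar i}$. The space $M_{1,1}$ is a point, and $M_{2,1}$ and $M_{0,2}$ are circles.

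For the rest of this section let $k\ge1$, unless stated otherwise. For $S\subset N$ with $|S|\ge2$, put $V_S=\CC^S/\CC(1,\dots,1)$. Kapranov's morphism \cite{Ka}
\[
\phi_S:\Mb_I\to\mathbb P(V_S)
\]
sends a smooth curve with $z_\infty=\infty$ to the line through $(z_i)_{i\in S}$. It factors through the forgetful map to $\Mb_{S\cup\{\infty\}}$. Let $L_S$ be the pullback of the tautological line bundle, and let $\Pi_S=c_1(L_S^*)$. If $S\subset U$, the restriction map $V_U\to V_S$ sends $L_U$ into $L_S$; this is clear for smooth curves and follows in general by continuity.

The class $\Pi_S$ is the pullback of the class $\psi_\infty$ of $\Mb_{S\cup\{\infty\}}$. So $\Pi_N-\Pi_S$ is the sum of the boundary divisors which cut off a set $T$ with $S\subset T\subsetneq N$, and $\Pi_S$ is the class of the same name in \cite{EHKR}.

Call a monomial $\prod_{|S|\ge3}\Pi_S^{d_S}$ \emph{admissible} if the sets with $d_S>0$ are pairwise nested or disjoint, and each of them satisfies
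\[
d_S<r-1+|S|-\textstyle\sum_i|S_i|,
\]
where $S_1,\dots,S_r$ are its maximal proper subsets with positive exponent. We need two known results.

\begin{theorem}[{\cite[\S5.1]{EHKR}}]\label{complex}
The ring $H^*(\Mb_{N\cup\{\infty\}})$ is generated by the $\Pi_S$, with defining relations $\Pi_S=0$ for $|S|=2$ and
\[
(\Pi_S-\Pi_{S\cup T})(\Pi_T-\Pi_{S\cup T})=0\quad\text{for }S\cap T\neq\emptyset .
\]
The admissible monomials form a $\ZZ$-basis. Moreover
\begin{equation}\label{ode}
\frac{\partial B}{\partial u}=\frac{B}{1-t(B-1-u)} .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[\S\S2.1, 2.3]{EHKR}, \cite{Ra}}]\label{known}
For $k\ge3$ the torsion of $H^*(M_{k,0})$ is killed by $2$. Sending $\nu_{pqr}$ to the pullback of the standard generator of $H^1(M_{\{p,q,r,\infty\}})$ gives an isomorphism $\Lambda_k\to H^*(M_{k,0})/\tors$. This ring has Poincar\'e polynomial $P_k(t)$.
\end{theorem}

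\subsection{The cohomology of $M_{k,l}$}
The involution $c$ is covered by antilinear isomorphisms $L_S\to L_{\bar S}$. Hence for real $T$, the bundle $L_T|_{M_I}$ is the complexification of a real line bundle $\ell_T$. The fibers of $\ell_T$ consist of \emph{real vectors}, those with $z_{\bar i}=\overline{z_i}$.

We realize the generators of $\Lambda_{k,l}$ in $H^*(M_I)$ as follows. The class $\nu_{pqr}$ is pulled back from $M_{k,0}$. The class $x_S$ is $\Pi_S|_{M_I}$. The class $\eta_{pj}$ is the pullback of the counterclockwise generator under
\begin{equation}\label{angle}
M_I\to M_{\{\infty,p,j,\bar j\}}\cong\CC^\times/\RR^\times,\qquad z\mapsto z_j-z_p,
\end{equation}
where $z$ is a real vector spanning $\ell_{\{p,j,\bar j\}}$.

\begin{proposition}\label{rels}
If $S\subset N$ is not free, then $2\Pi_S|_{M_I}=0$. The classes above satisfy \eqref{r1}--\eqref{r5} modulo torsion, and so define a homomorphism
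\[
f_{k,l}:\Lambda_{k,l}\to H^*(M_{k,l})/\tors .
\]
\end{proposition}

\begin{proof}
Suppose that $S$ meets $\bar S$, and let $U=S\cup\bar S$. A real vector in $V_U$ which is constant on $S$ is constant on $\bar S$, hence on $U$, so it is zero. Therefore $L_U\to L_S$ is an isomorphism over $M_I$. Thus $L_S|_{M_I}$ is a complexification, and its Chern class is killed by $2$.

Now \eqref{r5} follows by restriction from Theorem \ref{complex}, and \eqref{r1} follows from Theorem \ref{known}. Relations \eqref{r2} hold because conjugation reverses the circle $\CC^\times/\RR^\times$, and because $L_{\bar S}\cong\overline{L_S}$ over $M_I$. For $p\neq q$, the product in \eqref{r3} is pulled back from $M_{3,1}$. This surface is a sphere with three crosscaps (see the proof of Lemma \ref{fiber}), so its $H^2$ is $\ZZ/2$. For $p=q$ the product is pulled back from a circle.

To prove \eqref{r4}, let $U=S\cup\bar S\cup\{p\}$, and let $Z\subset M_I$ be the zero locus of $L_U\to L_S$. The restriction of $\Pi_U-\Pi_S$ to $M_I$ comes from $H^2(M_I,M_I\setminus Z)$. At a point of $Z$, a real vector $z$ spanning $L_U$ has $z_i=z_j$. It also has $z_i\ne z_p$, since otherwise it would be constant. Hence the maps \eqref{angle} for $i$ and for $j$ agree on $Z$, and $\eta_{pi}-\eta_{pj}$ vanishes on a neighborhood of $Z$. So $(\Pi_U-\Pi_S)(\eta_{pi}-\eta_{pj})=0$ on $M_I$. Since $\Pi_U|_{M_I}$ is torsion, \eqref{r4} follows.
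\end{proof}

\begin{theorem}\label{main}
For all $k\ge1$ and $l\ge0$ with $k+2l\ge3$, the map $f_{k,l}$ is an isomorphism.
\end{theorem}

\begin{theorem}\label{torsion}
For all $k,l\ge0$ with $k+2l\ge3$, the torsion of $H^*(M_{k,l},\ZZ)$ is killed by $2$.
\end{theorem}

In particular, for $k\ge1$ the cohomology ring over any coefficient ring containing $1/2$ has the presentation of Definition \ref{def}.

We now describe the ring with its torsion. On $H=H^*(\Mb_I,\FF_2)$ we have $c^*\Pi_S=\Pi_{\bar S}$, so $c^*$ permutes the admissible monomials. Let
\[
\Xi_{k,l}=\ker(1+c^*)/\operatorname{im}(1+c^*),
\]
with all degrees halved. The invariant admissible monomials form a basis of this ring. To multiply two of them, one expands the product in admissible monomials and discards those which are not invariant. If $\Pi_S$ occurs in an invariant admissible monomial, then $S$ and $\bar S$ are equal or disjoint. So each basis element is a monomial in
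\[
w_T=[\Pi_T]\quad(T\text{ real}),\qquad y_S=[\Pi_S\Pi_{\bar S}]\quad(S\text{ free}).
\]

\begin{theorem}\label{integral}
Let $k\ge1$. There is a derivation $\beta$ of $\Xi_{k,l}$ with $\beta w_T=w_T^2$ and $\beta y_S=0$. There is a ring homomorphism $\rho:\Lambda_{k,l}\to\ker\beta/\operatorname{im}\beta$ with
\[
\rho(\nu_{pqr})=[w_{\{p,q,r\}}],\qquad\rho(\eta_{pj})=[w_{\{p,j,\bar j\}}],\qquad\rho(x_S)=[y_S].
\]
As graded rings,
\[
H^*(M_{k,l},\ZZ)\cong\{(a,b)\in\Lambda_{k,l}\times\Xi_{k,l}:\ \beta b=0,\ [b]=\rho(a)\}.
\]
\end{theorem}

\subsection{A few words on the proofs}
The map $M_{k,l+1}\to M_{k,l}$ is not a fibration, but its fibers are easy to describe: one takes the complex curve and replaces each real special point by a circle. The cohomology of every fiber is generated by a short list of classes supported over boundary strata. This splits the direct image of $\ZZ$ into constant sheaves on strata, with stalks $\ZZ$ or $\FF_2$. The splitting bounds the torsion, shows that $f_{k,l}$ is onto, and gives a recursion for the Betti numbers. The solution of the recursion also counts a spanning set of $\Lambda_{k,l}$, and this forces $f_{k,l}$ to be injective.

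\section{Spanning the algebra $\Lambda_{k,l}$}

For a finite set $A$ with $|A|\ge2$, let $W(A)$ be the set of admissible monomials in the $\Pi_S$, $S\subset A$, with $d_A>0$. It is empty if $|A|=2$. For $|A|=1$ put $W(A)=\{1\}$. Let $c_m(t)$ be the generating polynomial of $W(A)$ for $|A|=m$, with each $\Pi_S$ given weight $t$. An admissible monomial is uniquely a product of elements of $W(A)$ over the blocks $A$ of a set partition. Therefore
\begin{equation}\label{log}
\sum_{m\ge1}c_m(t)\frac{u^m}{m!}=\log B(u,t).
\end{equation}

To a monomial in the $\Pi_S$ attach the finest partition of $A$ such that each set occurring in the monomial lies in a block. The relations of Theorem \ref{complex} are homogeneous for this grading. Multiples of $\Pi_A$ belong to the partition with one block, and the admissible monomials belonging to that partition are the elements of $W(A)$. So for $|A|\geq 3$, the ideal generated by $\Pi_A$ in $H^*(\Mb_{A\cup\{\infty\}})$ is spanned by $W(A)$.

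From each pair $\{A,\bar A\}$ of nonempty free subsets of $J$ choose one member, and call it \emph{preferred}. Choose an element $j_A$ of each preferred set $A$. We view the elements of $W(A)$ in $\Lambda_{k,l}$ by replacing $\Pi_S$ with $x_S$. Fix a homogeneous basis of $\Lambda_k$, such as the basic forests of \cite{EHKR}.

\begin{proposition}\label{span}
The algebra $\Lambda_{k,l}$ is spanned over $\ZZ$ by the products
\[
\lambda\prod_{A\in\mathcal A}m_A\,\theta_A .
\]
Here $\lambda$ runs over the basis of $\Lambda_k$, $\mathcal A$ runs over the collections of preferred sets with $J=\bigsqcup_{A\in\mathcal A}(A\sqcup\bar A)$, and
\[
m_A\in W(A),\qquad\theta_A\in\{1\}\cup\{\eta_{pj_A}:p\in R\}.
\]
The generating function of these products, counted by degree, is the right side of \eqref{series}.
\end{proposition}

\begin{proof}
Take a monomial in the generators. The sets $S$ indexing its factors $x_S$ project to subsets of the set of $l$ conjugate pairs. Group these factors by the connected components of the resulting hypergraph.

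Consider one group. We can order its factors $x_{S_1},\dots,x_{S_r}$, and use \eqref{r2} to replace some sets by their conjugates, so that each $S_{i+1}$ meets $S_1\cup\dots\cup S_i$. For free sets $U,S$ which meet, \eqref{r5} reads
\[
x_Ux_S=x_{U\cup S}\,(x_U+x_S-x_{U\cup S}).
\]
By induction, the product of the group vanishes unless $A=\bigcup S_i$ is free, and in that case it lies in $x_A\,\ZZ[x_S:S\subset A]$. After conjugating all the $S_i$ we may assume that $A$ is preferred. The $x_S$ with $S\subset A$ satisfy the relations of Theorem \ref{complex}, so the product is a linear combination of elements of $W(A)$.

Each conjugate pair not involved in any factor $x_S$ contributes a singleton to $\mathcal A$. For $A\in\mathcal A$, relations \eqref{r2} and \eqref{r4} let us replace each factor $\eta_{pi}$ with $i\in A\cup\bar A$ by $\pm\eta_{pj_A}$. By \eqref{r3} at most one such factor occurs in a nonzero monomial. This proves the first claim.

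There are $2^{m-1}$ preferred sets lying over a given set of $m$ pairs. So the generating function is
\[
P_k(t)\exp\Bigl((1+(k-1)t)\sum_{m\ge1}2^{m-1}c_m(t^2)\frac{u^m}{m!}\Bigr),
\]
and \eqref{log} finishes the proof.
\end{proof}

\section{Adding a conjugate pair}

In this section $k\ge0$ and $|I|\ge3$. Let $I^+=I\sqcup\{j,\bar j\}$, and let
\[
\pi:X=M_{I^+}\longrightarrow Y=M_I
\]
be the forgetful map.

\subsection{The decomposition}
A \emph{splitting} is an unordered partition $I=T\sqcup T'$ with $|T|,|T'|\ge2$. Let $D_T\subset Y$ be the locus of curves with a node separating $T$ from $T'$. Such a curve also has a node separating $\bar T$ from $\bar T'$, so one of $T,T'$ is disjoint from one of $\bar T,\bar T'$. This leaves three types of splittings with $D_T\ne\emptyset$, and we use the same names for the corresponding nodes.
\begin{enumerate}
\item \emph{Real:} $\bar T=T$. Conjugation fixes the node and preserves both branches. We have $D_T\cong M_{T\cup\{*\}}\times M_{T'\cup\{*\}}$, with $*$ real.
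\item \emph{Exchanged:} $\bar T=T'$, which requires $k=0$. Conjugation fixes the node and swaps the branches. We have $D_T\cong\Mb_{T\cup\{*\}}$.
\item \emph{Free:} exactly one side, say $T$, is free. Conjugation moves the node. We have $D_T\cong\Mb_{T\cup\{*\}}\times M_{k,l-|T|+1}$.
\end{enumerate}
We name each splitting by one of its sides, using the free side in case (3). Note that $T$ and $\bar T$ are then different free splittings, although $D_T=D_{\bar T}$. For $k\ge1$ the free splittings correspond to all free sets $T$ with $|T|\ge2$.

\begin{theorem}\label{rec}
Put
\[
A^m=\bigoplus_{T\ \mathrm{free}}H^{m-2}(D_T)\ \oplus\bigoplus_{T\ \mathrm{real}}H^{m-2}(D_T,\FF_2),
\]
the sums being over splittings. If $k\ge1$, then
\[
H^m(X)\cong H^m(Y)\oplus H^{m-1}(Y)^{\oplus(k-1)}\oplus H^{m-2}(Y,\FF_2)\oplus A^m .
\]
If $k=0$, then
\[
H^m(X)\cong H^m(Y)\oplus H^{m-2}(Y)\oplus\!\!\bigoplus_{T\ \mathrm{exchanged}}\!\!\bigl(H^{m-1}(D_T)\oplus H^{m-2}(D_T)\bigr)\oplus A^m .
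\]
\end{theorem}

With the K\"unneth and universal coefficient theorems, this computes every $H^m(M_{k,l},\ZZ)$ from the known groups of $\Mb_{0,n}$, $M_{k,0}$, $M_{1,1}$, $M_{2,1}$ and $M_{0,2}$.

\begin{example}
In degrees $0,1,2,3$, the cohomology groups of $M_{2,2}$ are $\ZZ$, $\ZZ^2$, $\ZZ\oplus(\ZZ/2)^2$, $\ZZ/2$. Those of $M_{0,3}$ are $\ZZ$, $\ZZ^3$, $\ZZ^3\oplus\ZZ/2$, $\ZZ$, in agreement with \cite{CGZ}.
\end{example}

\subsection{Classes with supports}
Let $e:X\to\Mb_{I\cup\{j\}}$ be the map which forgets $\bar j$. Its target is the universal curve over $\Mb_I$ \cite{Kn}. Fix a label $o\in I$, with $o=\infty$ if $k\ge1$. We define three kinds of classes.

Let $s\in H^2(X)$ be the pullback under $e$ of the class of the section given by the point $o$.

For a splitting $T$, let $\delta_T\in H^2(X,X\setminus\pi^{-1}D_T)$ be the pullback under $e$ of the class, with supports, of the divisor separating $T\cup\{j\}$ from $T'$.

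For an exchanged splitting $T$, let $\varepsilon_T\in H^1(X,X\setminus\pi^{-1}D_T)$ come from the Thom class of the hypersurface $D_{T\cup\{j\}}\subset X$. This hypersurface is co-oriented, because its normal bundle is the real part of $\tau\otimes\bar\tau$, where $\tau$ is the tangent line to one branch at the node.

We use the same letters $s,\delta_T$ for the restrictions of the above divisor classes to a fiber $C$ of the universal curve. There $s$ has degree $1$ on the component carrying $o$ and degree $0$ on the others. If $C$ has the node $T$, then $\delta_T$ has degrees $-1$ and $1$ on the two components through that node, and degree $0$ on the others. The dual graph of $C$ is a tree, so $s$ and the $\delta_T$, for $T$ a node of $C$, form a basis of $H^2(C)$.

\subsection{The fibers}

\begin{lemma}\label{fiber}
Let $C\in Y$ and $F=\pi^{-1}(C)$. Then $F$ is connected and has no cohomology above degree $2$.
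\begin{enumerate}
\item If $k\ge1$, the $\eta_{pj}$ with $p\in R$ form a basis of $H^1(F)$. If $k=0$, then $H^1(F)=\ZZ\varepsilon_T$ if $C$ has an exchanged node $T$, and $H^1(F)=0$ otherwise.
\item The group $H^2(F)$ is generated by $s$ and the $\delta_T$, for $T$ a node of $C$. Its defining relations are $2\delta_T=0$ for real $T$, together with $2s=0$ if $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the complex fiber of $\Mb_{I^+}\to\Mb_I$ over $C$. The positions of $j$ and $\bar j$ map it to $C\times C$. The preimage of $(z,z')$ is one point, unless $z=z'$ is a marked point or a node. In that case the preimage is the copy of $\Mb_{0,4}$ which parametrizes the four-pointed curves inserted at $z$.

A real point of the fiber has $z'=\bar z$. Let $\Sigma\subset C$ be the set of marked points and nodes fixed by conjugation. We conclude that $e:F\to C$ is a homeomorphism over $C\setminus\Sigma$, and that $\gamma_a=e^{-1}(a)$ is a circle for each $a\in\Sigma$. This circle is $M_{0,2}$ if $a$ is an exchanged node, and $M_{2,1}$ otherwise. So $F$ is connected. Comparing the pairs $(F,\bigcup\gamma_a)$ and $(C,\Sigma)$, and using $H^1(C)=0$, we find that $F$ has no cohomology above degree $2$ and that there is an exact sequence
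\[
0\to H^1(F)\to\bigoplus_{a\in\Sigma}H^1(\gamma_a)\xrightarrow{\ d\ }H^2(C)\xrightarrow{\ e^*\ }H^2(F)\to0 .
\]
Let $g_a$ generate $H^1(\gamma_a)$. The value of $d(g_a)$ on a component $K$ is zero if $a\notin K$. If $a\in K$, it is the degree with which a small loop around $a$ in $K$ wraps around $\gamma_a$ as it shrinks. We compute this degree in each case.

Suppose $a$ is a real marked point or a real node. Choose a local coordinate $\zeta$ on $K$ which vanishes at $a$ and commutes with conjugation. Let $z$ tend to $a$ along the ray through $\zeta$. In the limit, the inserted component is attached to $K$ at $\infty$, has its other old special point at $0$, and carries $j,\bar j$ at $\zeta,\bar\zeta$. The limit is therefore the point $[\zeta]$ of $\gamma_a=\CC^\times/\RR^\times$. So $\gamma_a$ is a crosscap on $K$, and the loop has degree $2$. At a node, passing to the other branch exchanges $0$ and $\infty$ and so inverts $\zeta$. The loop in the other branch thus has degree $-2$.

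Suppose $a$ is an exchanged node. Then $z$ and $\bar z$ approach $a$ along different branches. In the limit they lie on two different three-pointed components, whatever the direction of approach. So the degree is $0$.

To summarize, $d(g_a)=\pm2\delta_T$ at a real node $T$, and $d(g_a)=0$ at an exchanged node. At a real marked point $p$ we have $d(g_p)=\pm2s_p$, where $s_p$ has degree $1$ on the component carrying $p$ and degree $0$ on the others.

Let $k\ge1$. Then $s_\infty=s$, and $s_p-s$ is a signed sum of the $\delta_T$ over the nodes on the path from $p$ to $\infty$. All these nodes are real. So $d$ maps the summands indexed by $\infty$ and by the real nodes isomorphically onto its image, which has basis $2s$ and the $2\delta_T$ with $T$ real. This proves (2), and shows that restriction
\[
H^1(F)\to\bigoplus_{p\in R}H^1(\gamma_p)
\]
is an isomorphism. The map \eqref{angle} is a homeomorphism on $\gamma_p$ and is constant on $\gamma_q$ for $q\in R\setminus\{p\}$. This proves (1).

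Let $k=0$. If $C$ has no exchanged node, then $\Sigma$ is the set of real nodes, $d$ is injective, and both claims follow. If $C$ has an exchanged node $T$, conjugation swaps the two halves of $C$, so $\Sigma$ is this node alone and $d=0$. The circle $\gamma_a$ meets $D_{T\cup\{j\}}$ in one point, and does so transversally because the boundary has normal crossings. So $\varepsilon_T$ generates $H^1(F)$.
\end{proof}

\subsection{Splitting the direct image}

\begin{proof}[Proof of Theorem \ref{rec}]
For a closed set $Z\subset Y$, write $\ZZ_Z$ for the constant sheaf on $Z$ extended by zero. In the derived category of sheaves on $Y$, adjunction gives
\[
\operatorname{Hom}(\ZZ_Z[-d],R\pi_*\ZZ)=H^d(X,X\setminus\pi^{-1}Z).
\]
The map $\pi$ is proper, so the stalk of $R^d\pi_*\ZZ$ at $C$ is $H^d(F)$. At $C\in Z$, the morphism attached to a class $\alpha$ sends $1$ to $\alpha|_F$.

Take the following classes, with $Z=D_T$ for those indexed by $T$ and $Z=Y$ for the others:
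\[
\begin{array}{ll}
k\ge1:&1;\quad\eta_{pj}\ (p\in R);\quad\delta_T\ (T\text{ free});\\[2pt]
k=0:&1;\quad\varepsilon_T\ (T\text{ exchanged});\quad s;\quad\delta_T\ (T\text{ free or exchanged}).
\end{array}
\]
Let $\mathcal K$ be the direct sum of the corresponding objects $\ZZ_Z[-d]$, and let $\Phi:\mathcal K\to R\pi_*\ZZ$ be the resulting morphism. By Lemma \ref{fiber}(1), $\Phi$ is an isomorphism on cohomology sheaves in degrees $0$ and $1$.

The remaining classes are the $\delta_T$ for real $T$, and $s$ if $k\ge1$. Each gives a map $\ZZ_Z\to R^2\pi_*\ZZ$. By Lemma \ref{fiber}(2), these maps factor through $(\FF_2)_Z$, and together with $\Phi$ they give an isomorphism
\begin{equation}\label{R2}
\mathcal H^2(\mathcal K)\oplus\mathcal T\cong R^2\pi_*\ZZ,
\end{equation}
where $\mathcal T$ is the sum of these sheaves $(\FF_2)_Z$. Both assertions are checked on stalks. Hence the cone of $\Phi$ is $\mathcal T[-2]$.

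We next construct $\Psi:R\pi_*\ZZ\to\mathcal K$, one degree at a time.

In degree $0$ we restrict to a section of $\pi$. For $k\ge1$, a section is obtained by attaching a fixed curve from $M_{2,1}$ at $\infty$. For $k=0$, we attach a component carrying $o,j$ at the point $o$, and its conjugate at $\bar o$.

In degree $1$ we use the gluing maps $Y\times M_{2,1}\to X$ at the points $p\in R$, or the gluing maps $D_T\times M_{0,2}\to X$ at the exchanged nodes. Each is a map $Z\times S^1\to X$ over $Y$ whose restriction to a fiber is the circle $\gamma_a$. Pulling back and integrating over $S^1$ gives $R\pi_*\ZZ\to\ZZ_Z[-1]$.

In degree $2$ we compose the canonical map $R\pi_*\ZZ\to(R^2\pi_*\ZZ)[-2]$ with the projection to $\mathcal H^2(\mathcal K)[-2]$ given by \eqref{R2}.

The composite $\Psi\Phi$ is the identity on $\mathcal H^0$ and $\mathcal H^2$. On $\mathcal H^1$ it is diagonal with entries $\pm1$, by the proof of Lemma \ref{fiber}. So $\Psi\Phi$ is an isomorphism, and $\Phi$ is split injective. It follows that $R\pi_*\ZZ\cong\mathcal K\oplus\mathcal T[-2]$. Taking cohomology over $Y$ gives the theorem.
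\end{proof}

\begin{remark}
The map induced by $\Phi$ on cohomology is $H^*(Y)$-linear. So for $k\ge1$ we have also shown that the $H^*(Y)$-linear map
\begin{equation}\label{Phi}
H^*(Y)\oplus\bigoplus_{p\in R}H^{*-1}(Y)\oplus\bigoplus_{T\ \mathrm{free}}H^{*-2}(D_T)\longrightarrow H^*(X)
\end{equation}
is an isomorphism modulo torsion. It sends the units of the summands to $1$, $\eta_{pj}$ and $\delta_T$.
\end{remark}

\section{Cohomology with coefficients in $\FF_2$}

Let $k\ge1$ and $M=M_{k,l}$. The existence of a ring isomorphism $\Xi_{k,l}\cong H^*(M,\FF_2)$ follows from \cite{KR}. We need its values on the generators, so we give a direct proof. The argument is of the kind used for conjugation spaces in \cite{HHP,vH}.

\begin{proposition}\label{mod2}
There is an isomorphism of graded rings $\kappa:\Xi_{k,l}\to H^*(M,\FF_2)$ such that $\kappa(w_T)$ is the first Stiefel--Whitney class of $\ell_T$, and $\kappa(y_S)=x_S\bmod2$.
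\end{proposition}

\begin{proof}
All coefficients in this proof are in $\FF_2$. Define $\kappa$ on the invariant admissible monomials as the product of the stated classes, and extend it linearly. Let $G=\{1,c\}$ and $E=H^*_G(\Mb_I)$. This is an algebra over $H^*(BG)=\FF_2[v]$.

For real $T$ and free $S$, the bundles $L_T$ and $L_S\oplus L_{\bar S}$ are $G$-equivariant real vector bundles. Multiplying their equivariant mod $2$ Euler classes, we lift each invariant admissible monomial $m$ to a class $\tilde m\in E$. For any other admissible monomial $m$, the transfer of $m$ lifts $m+c^*m$. So the restriction $E\to H$ has image $H^G$. By the Gysin sequence its kernel is $vE$, and transfers are killed by $v$. Hence $E$ is generated over $\FF_2[v]$ by the $\tilde m$ and the transfers.

The group cohomology $H^*(G,H)$ is generated over $\FF_2[v]$ by $H^G$, so the spectral sequence of the Borel construction degenerates. In each large degree, $E$ therefore has dimension $\dim\Xi_{k,l}$. By the localization theorem, the restriction $E\to H^*(M)[v]$ is bijective in large degrees. Setting $v=1$ gives a ring homomorphism $r:E\to H^*(M)$. It kills the transfers, and the elements $r(\tilde m)$ form a basis of $H^*(M)$.

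Over $M$, the bundles above split as $\ell_T\oplus(\ell_T\otimes\mathrm{sgn})$ and $L_S\oplus(L_S\otimes\mathrm{sgn})$. Their Euler classes are $\kappa(w_T)(\kappa(w_T)+v)$ and $x_S(x_S+v^2)$. Consequently, if $m$ has degree $d$ in $\Xi_{k,l}$, then
\begin{equation}\label{lead}
r(\tilde m)=\kappa(m)+(\text{terms of degree greater than }d).
\end{equation}

Let $a_d$ and $h_d$ be the dimensions of $\Xi_{k,l}$ and $H^*(M)$ in degree $d$. By \eqref{lead},
\[
\sum_{d\ge i}a_d\le\sum_{d\ge i}h_d\quad\text{for all }i,
\]
with equality for $i=0$. Both sequences are symmetric under $d\mapsto\dim M-d$. For $h_d$ this is Poincar\'e duality on $M$. For $a_d$ it follows from Poincar\'e duality on $\Mb_I$, since $a_d$ is the number of trivial summands of the $G$-module $H^{2d}(\Mb_I)$. Thus $\sum d\,a_d=\sum d\,h_d$, and all the inequalities are equalities. So the $r(\tilde m)$ with $\deg m\ge i$ form a basis of $H^{\ge i}(M)$. By \eqref{lead}, $\kappa$ is bijective.

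Finally, let $m_1,m_2$ be basis elements of $\Xi_{k,l}$ whose degrees add up to $d$. Write
\[
\tilde m_1\tilde m_2=\sum_{\deg m\le d}\alpha_m\,v^{2(d-\deg m)}\,\tilde m+(\text{a transfer}),\qquad\alpha_m\in\FF_2 .
\]
Since $r(\tilde m_1\tilde m_2)\in H^{\ge d}(M)$, only terms with $\deg m=d$ occur. Restricting to $H$ gives $m_1m_2=\sum\alpha_mm$ in $\Xi_{k,l}$. Applying $r$ and \eqref{lead} gives $\kappa(m_1)\kappa(m_2)=\sum\alpha_m\kappa(m)$. So $\kappa$ is multiplicative.
\end{proof}

\section{Proofs of the main results}

\subsection{The torsion}

\begin{proof}[Proof of Theorem \ref{torsion}]
Fix $k$ and use induction on $l$. The first case is Theorem \ref{known} if $k\ge3$, and is a point or a circle if $k\le2$. By Theorem \ref{rec}, $H^*(M_{k,l+1})$ is a direct sum of an $\FF_2$-vector space and of shifted cohomology groups of spaces of the form $M_{k,l}$, $\Mb_{0,n}$, and $\Mb_{0,n}\times M_{k,l'}$ with $l'<l$. The cohomology of $\Mb_{0,n}$ is torsion-free, so the claim follows from the K\"unneth formula.
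\end{proof}

\subsection{The ring modulo torsion}

\begin{proof}[Proof of Theorems \ref{hilb} and \ref{main}]
We first show by induction on $l$ that $f_{k,l}$ is surjective. For $k\ge3$ the induction starts with Theorem \ref{known}. For $k=1,2$ it starts with the point $M_{1,1}$ and the circle $M_{2,1}$, whose first cohomology is generated by $\eta_{pj}$.

For the inductive step we use the notation of Section 4. Let $T$ be a free splitting, and let $T_0$ be $T$ with one element removed. The forgetful map
\[
Y\to\Mb_{T\cup\{\infty\}}\times M_{I\setminus(T_0\cup\bar T_0)}
\]
restricts to a homeomorphism on $D_T$. So $D_T$ is a retract of $Y$, and $H^*(Y)\to H^*(D_T)$ is onto. By \eqref{Phi}, the ring $H^*(X)/\tors$ is therefore generated by $\pi^*H^*(Y)$, the $\eta_{pj}$, and the $\delta_T$.

The map $\pi^*$ takes each of our generators to the generator of the same name. The class $\delta_T\in H^2(X)$ is restricted from $H^2(\Mb_{I^+})$, so it is an integral combination of the classes $\Pi_S|_X$. By Proposition \ref{rels}, each of these is either a generator $x_S$ or torsion. Hence $f_{k,l+1}$ is surjective.

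Next we compute the Poincar\'e polynomial $p_l(t)$ of $M_{k,l}$. Put $p_0=1$ if $k\le2$. There are $2^m\binom lm$ free sets of size $m$, so Theorem \ref{rec} gives
\[
p_{l+1}=(1+(k-1)t)\,p_l+t^2\sum_{m=2}^l2^m\binom lm b_m(t^2)\,p_{l-m+1}.
\]
This also holds for $k\le2$ and $l=0$, by inspection. Write $\mathcal P=\sum_lp_lu^l/l!$ and $\widetilde B=B(2u,t^2)$. The recursion becomes
\[
\partial_u\mathcal P=(1+(k-1)t)\,\mathcal P+t^2(\widetilde B-1-2u)\,\partial_u\mathcal P .
\]
By \eqref{ode},
\[
\partial_u\log\mathcal P=\frac{1+(k-1)t}{1-t^2(\widetilde B-1-2u)}=\frac{1+(k-1)t}2\;\partial_u\log\widetilde B .
\]
Since $p_0=P_k$, the series $\mathcal P$ is the right side of \eqref{series}.

In each degree, then, the rank of the free abelian group $H^*(M_{k,l})/\tors$ equals the number of spanning elements in Proposition \ref{span}. Their images under $f_{k,l}$ generate this group, so they form a basis of it. The spanning elements are therefore a basis of $\Lambda_{k,l}$, and $f_{k,l}$ is an isomorphism.
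\end{proof}

\subsection{The integral ring}
The last step is a standard use of the Bockstein; compare \cite[\S8]{LP} for $l=0$.

\begin{proof}[Proof of Theorem \ref{integral}]
Identify $\Xi_{k,l}$ with $H^*(M_{k,l},\FF_2)$ by Proposition \ref{mod2}, and let $\beta=\mathrm{Sq}^1$. This is a derivation. It squares the degree one classes $w_T$, and it kills the $y_S$ because they are reductions of integral classes.

By Theorem \ref{torsion}, the integral cochain complex of $M_{k,l}$ is homotopy equivalent to a direct sum of shifts of the complexes $\ZZ$ and $\ZZ\xrightarrow{2}\ZZ$. So reduction modulo $2$ maps $H^*(M_{k,l},\ZZ)$ onto $\ker\beta$, and maps the torsion subgroup isomorphically onto $\operatorname{im}\beta$. By Theorem \ref{main} it induces a ring homomorphism $\rho:\Lambda_{k,l}\to\ker\beta/\operatorname{im}\beta$. The generator of $H^1(\mathbb{RP}^1,\ZZ)$ reduces to the Stiefel--Whitney class of the tautological bundle, so $\rho$ has the stated values.

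Send an integral class to the pair formed by its image in $\Lambda_{k,l}$ and its reduction modulo $2$. This is a ring homomorphism to the ring in the theorem. It is injective, because a torsion class with zero reduction is zero. To see that it is surjective, take a pair $(a,b)$ in that ring and lift $a$ to an integral class. The reduction of the lift differs from $b$ by an element of $\operatorname{im}\beta$, and we remove the difference by adding a torsion class.
\end{proof}

\end{document}
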